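\documentclass[letterpaper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=1in]{geometry}

\newcommand\E{\mathbb E}
\renewcommand\P{\mathbb P}
\renewcommand\S{\mathcal S}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\algorithm[2]{\par\medskip\noindent
\fbox{\parbox{\dimexpr\textwidth-2\fboxsep-2\fboxrule}{\textbf{Algorithm #1.} #2}}\par\medskip}

\begin{document}

\begin{center}
{\huge No Output Is Too Likely}\\[.2cm]
{\large A short analysis of Expand and Contract for graphs with given degrees}\\[.2cm]
Claude. Autonomous unpublished manuscript\\[.5cm]

\parbox{.85\textwidth}{\small
\textit{Abstract.} A random multigraph with given degrees can be made simple by swapping away its loops and multiple edges. Zhao showed that when the maximum degree is $o(m^{1/4})$, where $m$ is the number of edges, this produces an asymptotically uniform graph in time $O(m)$. We give a short, self-contained proof. Instead of showing that the chain stays close to uniform, we bound the probability of each output from above, and compare the bound with the number of simple graphs by one double count. The argument uses only first moments, and it removes loops and multiple edges without distinguishing between them. It also proves the theorem for 2-swaps, for which Zhao required maximum degree $o(m^{1/8})$.}
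\end{center}

\section{Introduction}

One way to sample an object that must satisfy many constraints is to ignore the constraints at first, and then repair the violations one by one. Such algorithms are fast and easy to write down. The difficulty is to show that the repairs do not bias the result.

The natural approach is to prove that every intermediate state is nearly uniform in a suitable class. This is how \citet{zhao} analysed his Expand and Contract algorithm for graphs with given degrees. We show that one-sided information is enough. A repair with many equally likely choices, and few ways of reaching any given result, cannot concentrate probability. This bounds the probability of every output, and it remains only to check that the bound is about one over the number of outputs.

\subsection{General results}

The following standard observation turns such a bound into uniformity.

\begin{proposition}\label{prop:onesided}
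Let $U$ be the uniform measure on a finite set $\S$, let $X$ be a random variable which lies in $\S$ on an event $E$, and let $\delta\ge0$. If $(1-\delta)\,\P(X=x,\,E)\le1/|\S|$ for all $x\in\S$, then the law of $X$ is within $\delta+\P(E^c)$ of $U$ in total variation.
\end{proposition}

\begin{proof}
For any set $A$, summing over $x\in A\cap\S$ gives $(1-\delta)\,\P(X\in A,\,E)\le U(A)$. Hence $\P(X\in A)\le U(A)+\delta+\P(E^c)$.
\end{proof}

\subsection{Graphs with given degrees}

Fix positive integers $d_1,\ldots,d_n$ which are the degrees of some simple graph, and write $m=\frac12\sum_ud_u$ and $\Delta=\max_ud_u$. Theorem 6 of \citet{zhao} states that for $\Delta=o(m^{1/4})$, Expand and Contract has an asymptotically uniform output and can be optimised to run in time $O(m)$ with high probability. In Section \ref{sec:main} we prove this, for both the original and the optimised algorithm, with error $O(\Delta^2/\sqrt m)$. The proof does not rely on any outside result.

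\section{Graphs with given degree sequence}

\subsection{Introduction}

The starting point is the pairing model of \citet{bender} and \citet{bollobas}. Give each vertex $u$ a set of $d_u$ half-edges. A \textbf{pairing} is a perfect matching of all $2m$ half-edges, and we call its pairs edges. The \textbf{ends} of an edge are the vertices that own its half-edges, and two edges with the same ends are \textbf{parallel}. A pairing is \textbf{simple} if it has no loops and no parallel edges. Every simple graph with the given degrees comes from exactly $\prod_ud_u!$ pairings, so it suffices to sample simple pairings.

\algorithm{B}{Shuffle the $2m$ half-edges and join them in consecutive pairs. This gives a uniformly random pairing in time $O(m)$.}

\citet{mckay} counted simple pairings by switching away loops and multiple edges. \citet{mckaywormald} combined switchings with rejection probabilities to sample exactly, in expected time $O(m^2\Delta^2)$ for $\Delta=O(m^{1/4})$. \citet{arman} reduced this to $O(m)$ by applying the rejections in stages. Another family of algorithms adds one edge at a time. \citet{bayati} proved asymptotic uniformity of such an algorithm for $\Delta=O(m^{1/4-\epsilon})$, and \citet{kryven} reached $\Delta=O(m^{1/4}/\log m)$, both using concentration inequalities. See \citet{greenhill} for a survey that also covers Markov chain Monte Carlo.

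Closest to this paper are two analyses of switching with no correction for bias. \citet{janson} proved asymptotic uniformity for the simplest switchings when $\sum_ud_u=\Theta(n)$, $\sum_ud_u^2=O(n)$ and $\Delta=o(\sqrt n)$. This allows a larger maximum degree than we do, but requires bounded average degree. The proof of \citet{zhao} begins with a variance calculation for the number of bad edges and a separate termination theorem. It then follows the law of the chain through two-sided estimates, with cases for loops, for multiple edges, and for the last copy of an edge. The last case needs the probability of a given edge in a pairing conditioned on its bad edges.

We avoid the variance, the cases and the conditional edge probability, and we never compare the law at an intermediate time with the uniform law. From Zhao we keep the conditioning on the initial bad edges, the restriction to runs that remove them one at a time, and the symmetry of the other moves. The double count in Lemma \ref{lem:count} is a standard use of the switching of \citet{mckaywormald}; \citet{gao} compare nearby degree sequences in a similar way.

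\subsection{Expand and Contract}\label{sec:main}

Throughout, $m$ is large, $\Delta^2\le\sqrt m$, and implied constants are absolute.

For a set $B$ of disjoint pairs of half-edges, let $\S_B$ be the set of pairings that contain $B$ and in which no edge outside $B$ is a loop or is parallel to another edge. Thus $\S_\emptyset$ is the set of simple pairings. Let $\theta_B$ be the proportion of simple pairings that have an edge with the same ends as some edge of $B$.

Let $B_0$ consist of all loops and all copies of multiple edges in the output of Algorithm B. If $B$ is a possible value of $B_0$, then every edge of $B$ is a loop or is parallel to another edge of $B$, so $B_0=B$ exactly when the pairing lies in $\S_B$. Hence, \emph{given $B_0=B$, the initial pairing is uniform on $\S_B$.}

\begin{lemma}\label{lem:moments}
We have $\E|B_0|\le3\Delta^2$ and $\E\,\theta_{B_0}\le\Delta^4/m$.
\end{lemma}

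\begin{proof}
A given pair is present with probability $1/(2m-1)\le1/m$, and two given disjoint pairs with probability $1/\big((2m-1)(2m-3)\big)\le1/m^2$. So the expected number of loops at $u$ is at most $d_u^2/(2m)$. If $Y$ edges join $u$ to $v\ne u$, then at most $Y(Y-1)$ of them lie in $B_0$, and
\[\E[Y(Y-1)]\le d_u^2d_v^2/m^2.\]
Summing over all vertices and pairs of vertices, with $\sum_ud_u^2\le2m\Delta$, gives $\E|B_0|\le\Delta+2\Delta^2$. Summing only over the $m$ edges of a fixed simple pairing shows that, with probability at least $1-\Delta^4/m$, none of them has the same ends as an edge of $B_0$. Averaging over simple pairings gives the second bound.
\end{proof}

The \textbf{3-swap} on distinct oriented edges $(a,b),(c,d),(e,f)$, where the letters denote half-edges, replaces them by $bc$, $de$ and $fa$. It is unchanged by a cyclic rotation of the three edges. Here is Zhao's algorithm, with his modified definition of badness, under which a bad edge stays bad until it is itself removed.

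\algorithm{A}{Expand and Contract.
\begin{enumerate}\itemsep0pt
\item[(1)] Run Algorithm B. Declare the edges of $B_0$ \textbf{bad} and the others \textbf{good}.
\item[(2)] While there is a bad edge, propose the 3-swap on a uniformly random ordered triple of distinct oriented edges. After the swap, an edge is bad if it was already bad, or is now a loop or parallel to another edge. Reject the swap if it increases the number of bad edges.
\item[(3)] Output the resulting simple graph.
\end{enumerate}
\textbf{Optimised version.} In step (2), draw $(a,b)$ from the bad edges and $(c,d),(e,f)$ from the good edges, and reject the swap if it creates any new bad edge.}

The state is a pairing $P$ together with its set $B$ of bad edges, and always $P\in\S_B$. We count a run that does not reach step (3) as an output different from every graph. Everything below applies to both versions.

Call two edges \textbf{distant} if no end of one is equal or adjacent to an end of the other. In a multigraph of maximum degree at most $2\Delta$, at most $4\Delta$ vertices are equal or adjacent to an end of a given edge. Therefore
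\begin{equation}\label{eqn:distant}
\text{each edge is distant from all but at most $8\Delta^2$ edges.}
\end{equation}
A proposal is \textbf{active} if it involves a bad edge, and \textbf{idle} otherwise. It is \textbf{clean} if its three edges are pairwise distant and exactly one of them is bad. In that case each new edge joins two distinct non-adjacent vertices, and no two new edges are parallel, since they link different pairs of the old edges. So a clean proposal is accepted, and its only effect on $B$ is to delete one edge. An idle proposal never changes $B$. A run is \textbf{clean} if it terminates and all of its active proposals are clean.

\begin{lemma}\label{lem:clean}
A run started with $k\le\sqrt m$ bad edges is clean with probability $1-O(k/\sqrt m)$.
\end{lemma}

\begin{proof}
Suppose there are between $1$ and $k$ bad edges. Almost surely an active proposal is eventually made. The edges drawn after its first bad edge include another bad edge with probability $O(k/m)$. Given that they do not, the proposal is, after rotation, distributed as in the optimised version. By (\ref{eqn:distant}), its edges then fail to be pairwise distant with probability $O(\Delta^2/m)$. Both probabilities are $O(1/\sqrt m)$, and $k$ clean proposals finish the run.
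\end{proof}

Write $M_j=2(m-j)$, the number of oriented good edges when $j$ edges are bad. The next lemma says that no output is too likely.

\begin{lemma}\label{lem:spread}
Fix a simple pairing $G$, and let $h_B(P)$ be the probability that the run from the state $(P,B)$ is clean and ends at $G$. If $|B|=k\le\sqrt m$, then
\[\sum_{P\in\S_B}h_B(P)\le\frac1{M_1\cdots M_k}.\]
\end{lemma}

\begin{proof}
For $k=0$ the sum is $1$. For $k\ge1$, place unit mass on each $P\in\S_B$ and let it move with the algorithm.

An idle proposal is accepted exactly when its result lies in $\S_B$, and the swap on $(a,b),(c,d),(e,f)$ is undone by the equally likely swap on $(a,f),(e,d),(c,b)$. So idle proposals act on $\S_B$ by a symmetric stochastic matrix. The chance that a proposal is idle does not depend on $P$. Hence each pairing still has unit mass when the first active proposal is made.

Let $p_{ab}$ be the probability that the only bad edge in this proposal is the oriented edge $(a,b)$. It does not depend on $P$, and $\sum p_{ab}\le1$. Given this event, the $M_k(M_k-2)$ choices of $(c,d),(e,f)$ are equally likely. A pairing $P'\in\S_{B\setminus\{ab\}}$ arises from at most $M_k-2$ combinations of $P$ and such a choice. Indeed, $c$ and $f$ must be the partners of $b$ and $a$ in $P'$, and $(d,e)$ must be one of its $M_k-2$ other oriented good edges. So $P'$ receives mass at most $p_{ab}/M_k$ in this way, and
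\[\sum_{P\in\S_B}h_B(P)\le\sum_{(a,b)}\frac{p_{ab}}{M_k}\sum_{P'\in\S_{B\setminus\{ab\}}}h_{B\setminus\{ab\}}(P').\]
The result follows by induction.
\end{proof}

It remains to compare this bound with the number of simple pairings. This is a counting problem that does not involve the algorithm.

\begin{lemma}\label{lem:count}
If $|B|=k\le\sqrt m$, then $M_1\cdots M_k\,|\S_B|\ge\big(1-32k/\sqrt m-\theta_B\big)\,|\S_\emptyset|$.
\end{lemma}

\begin{proof}
Call a matching \textbf{legal} if it has no loop, no parallel edges, and no edge with the same ends as an edge of $B$. Order $B$, and let $z_j$ count the legal perfect matchings of the $M_j$ half-edges not covered by its first $j$ edges. Then $z_0=(1-\theta_B)|\S_\emptyset|$ and $z_k=|\S_B|$.

Let $ab$ be the $j$th edge of $B$, and take a matching $P$ counted by $z_{j-1}$. Being legal, $P$ does not contain $ab$, so it contains two distinct edges $bc$ and $fa$. Choose an oriented edge $(d,e)$ of $P$ which is distant from both of them in the multigraph $P\cup B$. By (\ref{eqn:distant}), there are at least $M_{j-1}-32\Delta^2$ choices. Replace $bc,de,fa$ by $cd,ef$. Each new edge joins two distinct vertices that are non-adjacent in $P\cup B$. The two new edges are not parallel, because $d$ shares a vertex with neither $e$ nor $f$. So the result is counted by $z_j$.

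The result and its two oriented edges $(c,d),(e,f)$ determine $P$ and $(d,e)$. Hence
\[z_{j-1}\,(M_{j-1}-32\Delta^2)\le z_jM_j^2\le z_jM_jM_{j-1}.\]
Since $M_{j-1}\ge m$ and $\Delta^2\le\sqrt m$, this gives $M_jz_j\ge(1-32/\sqrt m)\,z_{j-1}$. Apply this for $j=1,\ldots,k$ and use $(1-32/\sqrt m)^k(1-\theta_B)\ge1-32k/\sqrt m-\theta_B$.
\end{proof}

\begin{theorem}\label{thm:main}
Suppose $\Delta=o(m^{1/4})$. For either version of Algorithm A, the output is within $O(\Delta^2/\sqrt m)=o(1)$ of uniform in total variation. The optimised version terminates in time $O(m)$ with probability $1-O(\Delta^2/\sqrt m)$.
\end{theorem}

\begin{proof}
Condition on $B_0=B$, and suppose $k=|B|\le\sqrt m$. The initial pairing is uniform on $\S_B$, so by Lemma \ref{lem:spread}, for every simple pairing $G$,
\[\P(\text{the run is clean and ends at }G\mid B_0=B)\le\frac1{M_1\cdots M_k\,|\S_B|}.\]
By Lemma \ref{lem:count}, Proposition \ref{prop:onesided} applies with $\delta=32k/\sqrt m+\theta_B$ and with $E$ the event that the run is clean. By Lemma \ref{lem:clean}, the conditional law of the final pairing is therefore within $O(k/\sqrt m)+\theta_B$ of uniform on $\S_\emptyset$. For $k>\sqrt m$ this bound holds trivially. Averaging over $B_0$ with Lemma \ref{lem:moments} gives total variation distance $O(\Delta^2/\sqrt m)+\Delta^4/m=O(\Delta^2/\sqrt m)$. Passing from pairings to graphs cannot increase the distance.

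For the running time, Lemma \ref{lem:moments}, Markov's inequality and Lemma \ref{lem:clean} show that with probability $1-O(\Delta^2/\sqrt m)$, we have $k\le\sqrt m$ and the run is clean. The optimised version then makes exactly $k$ proposals. Generating the pairing and finding $B_0$, by tallying the neighbours of each vertex in turn, takes time $O(m)$. Store the partner of each half-edge, and keep the bad and the good edges in two arrays. Then a proposal is drawn in time $O(1)$, and is tested and carried out in time $O(\Delta)$ by scanning the half-edges at its ends. The total is $O(m+\Delta\sqrt m)=O(m)$.
\end{proof}

\begin{remark}\label{rem:2swap}
Theorem \ref{thm:main} also holds for the \textbf{2-swap}, which replaces $(a,b),(c,d)$ by $bc,da$. Lemmas \ref{lem:moments} and \ref{lem:count} do not depend on the swap used by the algorithm. Call a proposal clean if its two edges are distant and exactly one, say $ab$, is bad. The new edges are then not parallel to each other, because the good edge $cd$ is not a loop, and Lemma \ref{lem:clean} follows as before. In Lemma \ref{lem:spread}, an idle swap is undone by the swap on $(a,d),(c,b)$. Given $(a,b)$, there are $M_k$ equally likely choices of $(c,d)$, and $P'$ determines both the choice and $P$, so the factor is again $1/M_k$. For comparison, the two-sided estimates of \citet[Remark 7]{zhao} give the 2-swap result for $\Delta=o(m^{1/8})$.
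\end{remark}

\section{Conclusion}

The exponent $1/4$ has a simple source in this proof: there are $O(\Delta^2)$ bad edges on average, and each contributes an error which is $O(1/\sqrt m)$ as long as $\Delta^2\le\sqrt m$. Apart from that, the algorithm enters only through two facts. It rarely creates a bad edge, and removing one divides the largest mass by the number of oriented good edges. Other repair algorithms with these two properties can be analysed with the same count.

Two questions of Zhao are not addressed here. One is whether the output remains asymptotically uniform when the last copy of a multiple edge is allowed to stay. The other is how far beyond $m^{1/4}$ the degrees of a regular graph can be taken.

\end{document}
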